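\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\puv}{p_{u,v}}
\newcommand{\puu}{p_{u,u}}
\newcommand{\ruv}{r_{u,v}}

\begin{document}

\title{A two-lamp counterexample to monotonicity of relative mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\puv(t)$ for the transition probabilities of the continuous-time random walk
on a finite graph. Regev and Shinkar answered a question of Peres by showing that the ratio
$\puv(t)/\puu(t)$ can fail to be monotone in $t$, even on a Cayley graph.
This note gives a short proof of their theorem. The example is an unweighted
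lamplighter graph with just two lamps, and the main estimate comes from looking at the
first and the last step of the walk.
\end{abstract}

\section{Introduction}

Consider the continuous-time random walk on a finite connected regular graph, started at a
vertex $u$, and let $\puv(t)$ be the probability of finding it at $v$ at time $t$.
The \emph{relative mass} of $v$ is
\[
	\ruv(t) = \frac{\puv(t)}{\puu(t)} \qquad t \geq 0 \; .
\]
For $v \neq u$ this function starts at $0$ and tends to $1$, and on a vertex-transitive
graph it never exceeds $1$. In 2013 Peres raised the following question (see~\cite{RS16}):
\begin{quote}
On a vertex-transitive graph, must the relative mass of every vertex be a non-decreasing
function of time?
\end{quote}
Monotonicity is known for Brownian motion on flat tori~\cite{RSD17} and for Abelian Cayley
graphs~\cite{Price}. It is also known for graphs with three Laplacian
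eigenvalues~\cite{Nica} and for some families with four~\cite{KN,LZ}.
In general, however, the answer is negative.

\begin{theorem}[Regev and Shinkar~\cite{RS16}]\label{thm:main}
	For some finite, connected, simple and unweighted Cayley graph, there are vertices
	$u,v$ and times $0 < t_1 < t_2$ with $\ruv(t_1) > \ruv(t_2)$.
\end{theorem}

The proof in~\cite{RS16}, which is the only earlier one we know of, has three stages.
It shows that the expected time a random walk bridge on a high-dimensional hypercube spends at
the origin is not monotone in the duration of the bridge. It then transfers this to a
weighted lamplighter graph over the hypercube, by letting the rate of the lamps tend to zero.
Finally, it removes the weights by a second limiting argument, in which vertices are
replaced with large cliques.

In this note we prove the theorem by bounding $\puu$ and $\puv$ directly on an unweighted graph.
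We take from~\cite{RS16} the idea of using a lamplighter graph in which $u$ and $v$ differ by a
rarely used generator, but we exchange the roles of the lamps and the lamplighter.
Our base graph is a single edge, the lamps have many states and change quickly, and the rare
event is a move of the lamplighter. With this choice none of the three stages is needed.

\subsection{Some conventions on continuous-time random walks}

On an $n$-regular graph with adjacency matrix $A$ we let the walk cross each incident edge at
rate $1$, so that $\puv(t)$ is the $(u,v)$ entry of $e^{-t(nI-A)}$.
The convention in~\cite{RS16} is rate $1/n$, which only rescales time and has no
effect on Theorem~\ref{thm:main}.
Since $nI - A = (n+1)(I-P)$ for the stochastic matrix $P = (I+A)/(n+1)$, the walk can be run as
follows. At each point of a Poisson process of rate $n+1$ it takes a \emph{step}, choosing
uniformly among its current vertex and the $n$ neighbors of that vertex.

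\section{The lamplighter graph with two lamps}

Fix $n \geq 2$. There are two sites, $0$ and $1$, each carrying a lamp with a state in $\Z_n$.
A vertex of our graph $G$ is a pair $(x,i)$, where $x = (x_0,x_1) \in \Z_n^2$ lists the states of
the lamps and $i \in \Z_2$ is the site of the lamplighter. Its neighbors are obtained either by
changing $i$, or by changing $x_i$ to any other value. Thus $G$ is simple, connected and
$n$-regular. It is the Cayley graph of the group $\Z_n^2 \rtimes \Z_2$, where $\Z_2$ acts by
exchanging the two coordinates, with the generators $((0,0),1)$ and $((a,0),0)$ for $a \neq 0$.
We take
\[
	u = ((0,0),0) \qquad \text{and} \qquad v = ((0,0),1) \; .
\]

The steps of the walk on $G$ are of two types, chosen independently.
With probability $1/(n+1)$ a step is a \emph{move}, which takes the lamplighter to the other site.
With probability $n/(n+1)$ it is a \emph{reset}, which gives the lamp at the current site a fresh
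uniform state in $\Z_n$, possibly the one it already had.
Moves and resets therefore form independent Poisson processes of rates $1$ and $n$.

Start the walk at $u$ and fix $t > 0$. Let $Z$ be the site of the lamplighter at time $t$, and let
$K \in \{0,1,2\}$ be the number of distinct lamps that have been reset by then.
Both are determined by the sequence of types of the steps taken. Given that sequence, the $K$ lamps
that were reset are independent and uniform, and any other lamp is still in state $0$. Hence
\begin{equation}\label{eq:formula}
	\puu(t) = \E\bigl[n^{-K} \one_{Z=0}\bigr]
	\qquad \text{and} \qquad
	\puv(t) = \E\bigl[n^{-K} \one_{Z=1}\bigr] \; .
\end{equation}
Conditioning of this kind is a standard device for lamplighter walks (see, e.g.,~\cite{PSC}).

\section{Proof of Theorem~\ref{thm:main}}

The theorem follows from two pairs of bounds.

\begin{claim}\label{claim:bounds}
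	For every $n \geq 2$ and $t > 0$,
	\begin{equation}\label{eq:puu}
		\frac{e^{-t}}{n} \leq \puu(t) \leq e^{-nt} + \frac{1}{n} \; ,
	\end{equation}
	and
	\begin{equation}\label{eq:puv}
		t e^{-(n+1)t} \leq \puv(t) \leq t e^{-(n+1)t} + \frac{4}{n^2} \; .
	\end{equation}
\end{claim}

Indeed, let $t_1 = (\ln n)/n$ and $t_2 = 1$. Then $t_1 < t_2$ and $e^{-nt_1} = 1/n$, so the claim gives
\[
	\ruv(t_1) \geq \frac{t_1 e^{-t_1}/n}{2/n} \geq \frac{\ln n}{2en}
	\qquad \text{and} \qquad
	\ruv(t_2) \leq n e^{-n} + \frac{4e}{n} \leq \frac{12}{n} \; .
\]
For large $n$ we get $\ruv(t_1) > \ruv(t_2)$, as required.

Informally, as long as no lamp has been reset, $v$ is about $t$ times as likely as $u$, and
such walks dominate~\eqref{eq:formula} until about time $t_1$. Soon afterwards they become negligible.
A walk that ends at $u$ can then still leave one lamp untouched, whereas a walk that ends at $v$
is unlikely to do so, and pays an extra factor of order $1/n$.

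\begin{proof}[Proof of Claim~\ref{claim:bounds}]
	We use~\eqref{eq:formula}. With probability $e^{-t}$ there is no move, in which case $Z = 0$
	and $K \leq 1$. This gives the lower bound in~\eqref{eq:puu}. The upper bound holds because
	$K \geq 1$ unless there is no reset, an event of probability $e^{-nt}$.

	For~\eqref{eq:puv}, the only way to have $Z = 1$ with fewer than two steps is to make one move
	and no reset. Then $K = 0$, so this case contributes exactly $t e^{-t} \cdot e^{-nt}$ to $\puv(t)$.

	It remains to show that the other cases contribute at most $4/n^2$. Let $N$ be the number of steps.
	When $N \geq 2$, let $J \in \{0,1,2\}$ count the resets among the first and the last step.
	A reset in the first step acts on lamp $0$, and a reset in the last step acts on lamp $Z$.
	So $Z = 1$ implies $K \geq J$. Given $N$, the types of these two steps are independent, and
	therefore for every $m \geq 2$,
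	\[
		\E\bigl[n^{-K} \one_{Z=1} \bigm| N = m\bigr]
		\leq \E\bigl[n^{-J} \bigm| N = m\bigr]
		= \Bigl(\frac{1}{n+1} + \frac{n}{n+1} \cdot \frac{1}{n}\Bigr)^2
		\leq \frac{4}{n^2} \; .
	\]
	Multiplying by $\Pr[N=m]$ and summing over $m \geq 2$ finishes the proof.
\end{proof}

\begin{remark}
	The proof shows that the relative mass can drop by an arbitrarily large factor, since
	$\ruv(t_1)/\ruv(t_2) \geq (\ln n)/(24e)$. For a concrete example one may take $n = 1000$, where
	Claim~\ref{claim:bounds} gives $\ruv(0.005) > 0.0043$ and $\ruv(0.02) < 0.0041$.
\end{remark}

\end{document}
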